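\documentclass[oneside, reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{thmunion}{Theorem~\ref{thm:union}}
\newtheorem*{thmstable}{Theorem~\ref{thm:stable}}
\newtheorem*{thmLone}{Theorem~\ref{thm:L1}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{The magnitude of a union and the stability of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Magnitude measures the effective number of points in a metric space. It is nowhere continuous on the class of finite metric spaces, and even for subsets of Euclidean space it has lacked a perturbation estimate that stays uniform when points collide. We prove that any two intersecting subsets of a Hilbert space satisfy $2|A\cup B|-1\le(2|A|-1)(2|B|-1)$. From this we obtain a stability theorem: on sets of at most $n$ points, the logarithm of magnitude is $n$-Lipschitz for the Hausdorff distance and $2n^2$-Lipschitz for the Gromov--Hausdorff distance, whatever the dimension, diameter or separation of the points. Both orders of growth are optimal. For subsets of $L_1$ magnitude is still Lipschitz, but the best constant is $n^{(1+o(1))n}$.
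\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a numerical invariant of metric spaces, which Leinster derived from the Euler characteristic of an enriched category \cite{Leinster}. It is meant to count points while discounting those that lie close together, and for this reason it has been adopted as a measure of the size and diversity of data sets. Both the interpretation and the applications presuppose that moving the points a little changes the count only a little. This paper determines to what extent that is true.

Let $X$ be a finite metric space and let $Z_X$ be the matrix $(e^{-d(x,y)})_{x,y\in X}$. When $Z_X$ is invertible, the \emph{weighting} on $X$ is the vector $w_X=Z_X^{-1}\mathbf 1$, and the \emph{magnitude} is $|X|=\sum_x w_X(x)$. If $X$ lies in a Hilbert space or in $L_1=L_1[0,1]$, then $Z_X$ is positive definite \cite[Theorem 3.6]{MeckesPD}. In these spaces magnitude increases with inclusion, and it is extended to arbitrary subsets by
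\[
|A|=\sup\{|X| : X\subseteq A \text{ is finite}\}\in[1,\infty].
\]
All our metric spaces are nonempty and all Hilbert spaces are real. We write $tX$ for $X$ with its metric multiplied by $t$, and $\dH$ and $\dGH$ for the Hausdorff and Gromov--Hausdorff distances.

\subsection*{The stability problem}

When points of $X$ collide, $Z_X$ becomes singular and the usual perturbation bounds for linear systems give no information. The simplest collision is that of $tX$ as $t\to0$, and $X$ has the \emph{one-point property} if $|tX|\to1$ in this limit. Roff and Yoshinaga \cite{RY} showed that this property is generic. They also showed that it can fail for a space with five points, and that the limit can be any real number greater than $1$. Limits below $1$ and infinite limits have since been found \cite{Kamiyama, Pendyala}. Katsumasa, Roff and Yoshinaga \cite{KRY} used the failure of the one-point property to prove that magnitude is nowhere continuous for $\dGH$. They pointed out that magnitude has no \emph{stability theorem} of the kind expected in topological data analysis, and proposed seeking one in Euclidean and taxicab space.

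We divide the problem into three parts.
\begin{enumerate}
\item Is magnitude \emph{Lipschitz} on Euclidean data, with a constant that survives collisions and does not grow with the dimension?
\item How must the constant depend on the \emph{number} of points, and what remains true for infinite sets?
\item Is \emph{taxicab} geometry as well behaved as Euclidean geometry?
\end{enumerate}
We answer each of them.

\subsection*{Summary of results}

The strongest earlier result for subsets of normed spaces is due to Pendyala \cite{Pendyala}. Confirming Conjecture 1.3 of \cite{KRY}, he proved that magnitude is Hausdorff continuous at each finite subset of a finite-dimensional subspace of $L_1$; Kali\v{s}nik and Le\v{s}nik \cite{KL} had treated $\ell_1^N$. His theorem is qualitative, and its proof depends on the ambient dimension and on $Z_X^{-1}$ for the limiting set $X$. Lipschitz estimates have required extra hypotheses. Hiyoshi \cite{Hiyoshi} showed that $\log|X|$ is $2$-Lipschitz for $\dGH$ on spaces with nonnegative weightings, a condition that Euclidean sets often violate. Bi, Feng, Li and Wu \cite{BFLW} consider configurations whose points are uniformly separated. For general finite metric spaces, Yoshinaga \cite{Yoshinaga} proved continuity outside a set of approaches of density zero.

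Our starting point is an inequality for the magnitude of a union. No hypothesis is placed on the shape of the two sets or on how they meet.

\begin{thmunion}
If $A$ and $B$ are subsets of a Hilbert space with a point in common, then
\[
2|A\cup B|-1\le(2|A|-1)(2|B|-1).
\]
\end{thmunion}

Equivalently, $|A\cup B|\le|A|+|B|-1+2(|A|-1)(|B|-1)$. Without the last term, the right-hand side is the magnitude of the wedge of $A$ and $B$. The theorem suggests working with
\[
\Lambda(X)=\log(2|X|-1).
\]
Since $\bigl|\log|X|-\log|Y|\bigr|\le|\Lambda(X)-\Lambda(Y)|\le2\bigl|\log|X|-\log|Y|\bigr|$, every Lipschitz bound for $\Lambda$ is also one for the logarithm of magnitude. In Section~\ref{sec:stable} we answer question (1).

\begin{thmstable}
Let $X$ and $Y$ be subsets of a Hilbert space with at most $n$ points each. Then
\begin{enumerate}
\item $\Lambda(Y)-\Lambda(X)\le\sum_{y\in Y}d(y,X)$;
\item $|\Lambda(X)-\Lambda(Y)|\le n\,\dH(X,Y)$;
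\item $|\Lambda(X)-\Lambda(Y)|\le 2n^2\,\dGH(X,Y)$.
\end{enumerate}
\end{thmstable}

In $\R^N$, part (2) holds for an arbitrary compact set $Y$ at the cost of a factor $\sqrt{2\pi N}$, and magnitude is H\"older continuous at every compact set of upper box dimension less than $1$ (Theorem~\ref{thm:compact}).

Section~\ref{sec:sharp} concerns question (2). We show that the orders $n$ and $n^2$ are optimal. We also locate the threshold for infinite sets at dimension $1$. Magnitude is continuous at every compact subset of $\R^N$ having zero capacity for the kernel $1/d(x,y)$, while any other compact set becomes a point of discontinuity when one suitable point of $\R^{N+1}$ is added to it (Theorem~\ref{thm:capacity}).

In Section~\ref{sec:L1} we answer question (3). Collisions do no harm in $L_1$ either, but the dependence on the number of points is very different.

\begin{thmLone}
If $X$ and $Y$ are subsets of $L_1$ with at most $n$ points each, then
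\[
\bigl||X|-|Y|\bigr|\le 2n^{n+2}\,\dGH(X,Y).
\]
The best possible constant is $n^{(1+o(1))n}$, even if $\dGH$ is replaced by $\dH$.
\end{thmLone}

We leave the following questions open.
\begin{enumerate}
\item Can the conclusion of Theorem~\ref{thm:union} be strengthened to $|A\cup B|\le|A||B|$?
\item Is the Lipschitz constant polynomial in $n$ for subsets of $L_p$, where $1<p<2$?
\item How does it grow with $n$ in $\ell_1^N$, for fixed $N$?
\end{enumerate}

\section{The magnitude of a union is controlled by that of its parts}
\label{sec:union}

We first recall the variational description of magnitude. Let $X$ be finite with $Z_X$ positive definite, and give $\R^X$ the inner product $\ip uv=u^\top Z_Xv$, with norm $\|\cdot\|$. We denote the standard basis vectors by $\delta_x$, put $\|v\|_1=\sum_x|v(x)|$, and extend vectors on subsets of $X$ by zero. Since $\ip{w_X}{v}=\sum_xv(x)$, every $v\in\R^X$ satisfies
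\begin{equation}\label{eq:variational}
2\sum_x v(x)-\|v\|^2=|X|-\|v-w_X\|^2\le|X|.
\end{equation}
We will also use that two points at distance $r$ have magnitude $1+\tanh(r/2)$.

One might hope that adding a point to a Euclidean set increases its magnitude by a bounded amount. This is false, as Andreeva, Ward, Skraba, Gao and Sarkar observed \cite{AWSGS}. Here is a variant of their example.

\begin{example}\label{eg:star}
Let $A_n$ be an orthonormal basis of $\R^n$ and let $X_n=A_n\cup\{0\}$. Put $q=e^{-t}$ and $\kappa=(1+(n-1)e^{-\sqrt2t})/n$. By symmetry the weighting equations reduce to a $2\times2$ system, which gives
\[
w_{tX_n}(0)=\frac{\kappa-q}{\kappa-q^2},\qquad |tA_n|=\frac1\kappa,\qquad
|tX_n|-|tA_n|=\frac{(\kappa-q)^2}{\kappa(\kappa-q^2)}.
\]
If $n\to\infty$ and then $t\to\infty$, the last expression tends to infinity. If $n\to\infty$ and then $t\to0$, we have $|tX_n|\to1$ and $w_{tX_n}(0)\to-1/\sqrt2$.
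\end{example}

So a bound on the increase which is independent of dimension has to involve the magnitude of the original set. The next theorem is such a bound.

\begin{theorem}\label{thm:union}
If $A$ and $B$ are subsets of a Hilbert space with a point in common, then
\[
2|A\cup B|-1\le(2|A|-1)(2|B|-1).
\]
\end{theorem}

We prepare the proof with two lemmas. Apart from the positive definiteness of $Z_X$, the first is the only property of Hilbert space that we need.

\begin{lemma}\label{lem:kernel}
For every finite subset $X$ of a Hilbert space, the matrix with entries
\[
P(x,y)=1-\bigl(1-e^{-d(x,y)}\bigr)^2
\]
is positive semidefinite.
\end{lemma}

\begin{proof}
For $\tau>0$ and $r\ge0$ there is the classical subordination formula
\[
e^{-\tau r}=\frac{\tau}{2\sqrt\pi}\int_0^\infty e^{-\sigma r^2}e^{-\tau^2/(4\sigma)}\sigma^{-3/2}\,d\sigma.
\]
Using it with $\tau=1$ and $\tau=2$ gives
\[
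1-(1-e^{-r})^2=2e^{-r}-e^{-2r}
=\frac1{\sqrt\pi}\int_0^\infty e^{-\sigma r^2}\bigl(e^{-1/(4\sigma)}-e^{-1/\sigma}\bigr)\sigma^{-3/2}\,d\sigma.
\]
The factor in parentheses is positive, and each Gaussian matrix $(e^{-\sigma d(x,y)^2})$ is positive semidefinite.
\end{proof}

Now let $X$ be a finite subset of a Hilbert space with at least two points. Fix $o\in X$, write $X'=X\setminus\{o\}$, and put
\[
\phi_x=\delta_x-\delta_o,\qquad r_x=1-e^{-d(o,x)}.
\]
For each set $Y$ with $o\in Y\subseteq X$, define
\[
V_Y=\operatorname{span}\{\phi_x:x\in Y\},\qquad
m_Y=\frac{w_Y}{|Y|}-\delta_o,\qquad M_Y=1-\frac1{|Y|}.
\]
The entries of $m_Y$ sum to zero, so $m_Y\in V_Y$. The equations $\ip{w_Y}{\delta_x}=1$ for $x\in Y$ give
\begin{equation}\label{eq:centre}
\ip{m_Y}{\phi_x}=r_x\quad(x\in Y),\qquad \|m_Y\|^2=M_Y.
\end{equation}
Abbreviate $m=m_X$ and $M=M_X$. By \eqref{eq:centre}, the vector $m$ is nonzero, and $m_Y$ is the orthogonal projection of $m$ onto $V_Y$. Geometrically, $M_Y$ is the squared circumradius of the points $\delta_x$ with $x\in Y$; this description of magnitude appears in \cite{AsaoGomi, Devriendt}.

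Put $\mu=w_X/|X|$ and define a self-adjoint operator $T$ on $\R^X$ by
\begin{equation}\label{eq:T}
Tv=\sum_{x\in X'}\frac{\mu_x}{r_x}\ip{v}{\phi_x}\,\phi_x.
\end{equation}
The division by $r_x$ was suggested by the weighted energy identities of Mayboroda and Maz'ya for polyharmonic functions \cite{MM}. The coefficients $\mu_x/r_x$ can be large and of either sign, yet $T$ turns out to be a contraction.

\begin{lemma}\label{lem:T}
We have $Tm=m$, and $\|Tv\|^2\le(1-M^2)\|v\|^2$ for every $v$ orthogonal to $m$. Moreover,
\begin{equation}\label{eq:weight}
w_X(o)^2\le|X|-\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
Since $m=\sum_{x\in X'}\mu_x\phi_x$, the identity $Tm=m$ follows from \eqref{eq:centre}. We obtain the other assertions by estimating the trace of $T^2$. Write $\rho(x,y)=1-e^{-d(x,y)}$ and
\[
G(x,y)=\ip{\phi_x}{\phi_y}=r_x+r_y-\rho(x,y).
\]
As $P(o,o)=1$, Lemma~\ref{lem:kernel} implies that the Schur complement
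\[
P^\circ(x,y)=P(x,y)-P(x,o)P(o,y)=r_x^2+r_y^2-r_x^2r_y^2-\rho(x,y)^2
\]
is positive semidefinite on $X'$. Expanding the square of $G$ gives
\begin{align*}
G(x,y)^2&=2(r_x+r_y)G(x,y)-(r_x+r_y)^2+\rho(x,y)^2\\
&=2(r_x+r_y)G(x,y)-2r_xr_y-r_x^2r_y^2-P^\circ(x,y).
\end{align*}
Multiply by $\mu_x\mu_y/(r_xr_y)$ and sum over $x,y\in X'$. The left-hand side becomes $\tr T^2$, and the term $-P^\circ$ makes a nonpositive contribution. Hence
\[
\tr T^2\le4\sum_{x\in X'}\frac{\mu_x}{r_x}\sum_{y\in X'}\mu_yG(x,y)
-2\Bigl(\sum_{x\in X'}\mu_x\Bigr)^2-\Bigl(\sum_{x\in X'}\mu_xr_x\Bigr)^2.
\]
By \eqref{eq:centre} we have $\sum_y\mu_yG(x,y)=\ip{\phi_x}{m}=r_x$ and $\sum_x\mu_xr_x=\|m\|^2=M$. Also $\sum_{x\in X'}\mu_x=1-\mu_o$. Therefore
\[
\tr T^2\le4(1-\mu_o)-2(1-\mu_o)^2-M^2=2-2\mu_o^2-M^2.
\]
The eigenvector $m$ contributes $1$ to this trace. So the eigenvalues $\lambda_i$ of $T$ on the invariant subspace $m^\perp$, which are real, satisfy
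\[
\sum_i\lambda_i^2\le1-M^2-2\mu_o^2.
\]
This gives the bound on $\|Tv\|$. It also gives $2\mu_o^2\le1-M^2=(2|X|-1)/|X|^2$, which is \eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Fix $o\in A\cap B$. Every finite subset of $A\cup B$ is contained in the union of finite subsets of $A$ and of $B$, both containing $o$. We may therefore assume that $X=A\cup B$ is finite, and that it has at least two points.

Let $u=m-m_B$ and $\Delta=M-M_B$. Since $m_B$ is the projection of $m$ onto $V_B$, we have $\|u\|^2=\ip um=\Delta$. Thus
\[
u=\frac\Delta Mm+u',\qquad\text{where } u'\perp m \text{ and } \|u'\|^2=\Delta-\frac{\Delta^2}M=\frac{\Delta M_B}M.
\]
By Lemma~\ref{lem:T},
\[
\|Tu\|^2=\frac{\Delta^2}M+\|Tu'\|^2\le\frac{\Delta^2}M+(1-M^2)\frac{\Delta M_B}M=\Delta(1-MM_B).
\]

The vector $u$ is orthogonal to $\phi_x$ for every $x\in B$. So only points of $A$ contribute to the sum \eqref{eq:T} defining $Tu$, and hence $Tu\in V_A$. It follows that
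\[
\Delta=\ip{Tm}{u}=\ip m{Tu}=\ip{m_A}{Tu}\le\sqrt{M_A\,\Delta(1-MM_B)}.
\]
Thus $M-M_B\le M_A(1-MM_B)$, that is,
\[
M\le\frac{M_A+M_B}{1+M_AM_B},\qquad\text{or equivalently}\qquad
\frac{1+M}{1-M}\le\frac{1+M_A}{1-M_A}\cdot\frac{1+M_B}{1-M_B}.
\]
Since $(1+M_Y)/(1-M_Y)=2|Y|-1$, this is the required inequality.
\end{proof}

\begin{remark}
The theorem fails for general metric spaces. The five-point space of \cite[Example 3.4]{RY} has small-scale limit $7/6$, although it is the union of two intersecting four-point spaces, each with the one-point property.
\end{remark}

\begin{remark}
For a finite Euclidean set $X$, Roff and Willerton \cite{RW} show that $w_{tX}$ converges as $t\to0$ to a \emph{microscopic weighting}. They also show that the derivative of $|tX|$ at $0$ is the maximal energy of Alexander and Stolarsky \cite{AS},
\[
E(X)=\max\Bigl\{\sum_{x,y}\nu_x\nu_yd(x,y):\nu\in\R^X,\ \sum_x\nu_x=1\Bigr\}.
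\]
If $X$ has at least two points, \eqref{eq:weight} places every microscopic weight in $[-1/\sqrt2,1/\sqrt2]$, and by Example~\ref{eg:star} the constant $1/\sqrt2$ cannot be reduced. Applying Theorem~\ref{thm:union} to $tA$ and $tB$ and differentiating at $t=0$ gives
\[
E(A\cup B)\le E(A)+E(B)
\]
for intersecting finite Euclidean sets.
\end{remark}

\section{Magnitude is Lipschitz stable in Hilbert space}
\label{sec:stable}

Theorem~\ref{thm:union} says that $\Lambda$ is subadditive on intersecting sets. To compare two nearby sets, we will cover one of them by small pieces attached to the other.

\begin{theorem}\label{thm:stable}
Let $X$ and $Y$ be subsets of a Hilbert space with at most $n$ points each. Then
\begin{enumerate}
\item $\Lambda(Y)-\Lambda(X)\le\sum_{y\in Y}d(y,X)$;
\item $|\Lambda(X)-\Lambda(Y)|\le n\,\dH(X,Y)$;
\item $|\Lambda(X)-\Lambda(Y)|\le 2n^2\,\dGH(X,Y)$.
\end{enumerate}
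\end{theorem}

For part (3) we need to turn a bound on weightings into a Lipschitz estimate; compare \cite{Hiyoshi} for the case of nonnegative weightings. Recall that $2\dGH(X,Y)$ is the infimum of the distortions of correspondences between $X$ and $Y$.

\begin{lemma}\label{lem:compare}
If $X$ and $Y$ are finite metric spaces with $Z_X$ and $Z_Y$ invertible, then
\[
\bigl||X|-|Y|\bigr|\le2\|w_X\|_1\|w_Y\|_1\,\dGH(X,Y).
\]
\end{lemma}

\begin{proof}
Take a correspondence of least distortion, and choose maps $f\colon X\to Y$ and $g\colon Y\to X$ such that it contains all pairs $(x,f(x))$ and $(g(y),y)$. The weighting equations give
\[
|X|-|Y|=\sum_{x\in X}\sum_{y\in Y}w_X(x)w_Y(y)\bigl(e^{-d(f(x),y)}-e^{-d(x,g(y))}\bigr).
\]
Each difference of exponentials has absolute value at most $2\dGH(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For $y\in Y$, let $B_y$ consist of $y$ and a point of $X$ nearest to it. Then
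\[
\Lambda(B_y)=\log\bigl(1+2\tanh(d(y,X)/2)\bigr)\le d(y,X).
\]
Attaching the sets $B_y$ to $X$ one at a time, Theorem~\ref{thm:union} gives
\[
\Lambda(Y)\le\Lambda(X\cup Y)\le\Lambda(X)+\sum_{y\in Y}d(y,X).
\]
This is (1), and (2) follows by symmetry.

For (3) we may suppose $n\ge2$. Put $\alpha=|X|-\frac12$ and $\beta=|Y|-\frac12$. Then $\|w_X\|_1\le n\sqrt\alpha$: this follows from \eqref{eq:weight} if $X$ has at least two points, and is immediate otherwise. Likewise $\|w_Y\|_1\le n\sqrt\beta$. The inequality between the geometric and logarithmic means, followed by Lemma~\ref{lem:compare}, yields
\[
|\Lambda(X)-\Lambda(Y)|=|\log\alpha-\log\beta|\le\frac{|\alpha-\beta|}{\sqrt{\alpha\beta}}\le2n^2\dGH(X,Y).\qedhere
\]
\end{proof}

In finite dimensions we can attach whole balls, and so dispense with finiteness.

\begin{theorem}\label{thm:compact}
Let $A,Y\subseteq\R^N$ be compact, and suppose that $A$ is covered by $n$ closed balls of radius $\delta\ge0$ with centres in $A$. Then
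\[
|\Lambda(A)-\Lambda(Y)|\le\sqrt{2\pi N}\;n\,\bigl(\delta+\dH(A,Y)\bigr).
\]
\end{theorem}

For finite $A$ we can take $\delta=0$. If $A$ can be covered by $O(\delta^{-\alpha})$ balls of radius $\delta$ as $\delta\to0$, where $\alpha<1$, then taking $\delta=\dH(A,Y)$ shows that magnitude is H\"older continuous at $A$ with exponent $1-\alpha$.

\begin{proof}
Meckes \cite[Theorem 1 and proof of Corollary 2]{MeckesIV} shows that a compact convex set $K\subseteq\R^N$ satisfies
\[
|K|\le\sum_{k\ge0}\frac{\omega_k}{4^kk!}V_1(K)^k,
\]
where $\omega_k\le2^k$ is the volume of the unit $k$-ball and $V_1$ is the first intrinsic volume. Hence $2|K|-1\le|K|^2\le e^{V_1(K)}$. For a ball of radius $r$, the value of $V_1$ is $\sqrt{2\pi}\,r$ times the expected length of a standard Gaussian vector. Such a ball therefore has $\Lambda\le\sqrt{2\pi N}\,r$.

Enlarge the given balls to radius $r=\delta+\dH(A,Y)$, and let $U$ be their union. Then $U$ contains $A\cup Y$, and each ball meets both $A$ and $Y$. By Theorem~\ref{thm:union}, both $\Lambda(A)$ and $\Lambda(Y)$ lie between $\Lambda(U)-\sqrt{2\pi N}\,nr$ and $\Lambda(U)$.
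\end{proof}

We record one more consequence, for use in the next section. The \emph{potential function} of a finite set $A$ is $h_A(y)=\sum_{x\in A}w_A(x)e^{-d(x,y)}$, which equals $1$ on $A$. The following estimate is a dimension-free counterpart of the gradient bounds for polyharmonic functions in \cite{MM}.

\begin{corollary}\label{cor:potential}
For every finite subset $A$ of a Hilbert space and every point $y$,
\[
|1-h_A(y)|\le\sqrt{2|A|-1}\;d(y,A).
\]
\end{corollary}

\begin{proof}
Let $x\in A$ be nearest to $y$, and suppose $r=d(x,y)>0$. Apply \eqref{eq:variational} on $A\cup\{y\}$ to $v=w_A+\lambda(\delta_y-\delta_x)$ and optimize over $\lambda$. Together with Theorem~\ref{thm:union} for $B=\{x,y\}$, this gives
\[
\frac{(1-h_A(y))^2}{2(1-e^{-r})}\le|A\cup\{y\}|-|A|\le(2|A|-1)\tanh(r/2).
\]
Finally, $2(1-e^{-r})\tanh(r/2)\le r^2$.
\end{proof}

\section{The rates are optimal and stability ends at dimension 1}
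\label{sec:sharp}

The constant $1$ in Theorem~\ref{thm:stable}(1) is best possible, as one sees by splitting a point into two. Our other lower bounds all come from a single construction.

Regard $\R^N$ as a hyperplane in $\R^{N+1}$ with unit normal $\mathbf e$. Let $C\subseteq\R^N$ be compact, and let $p$ be a point at height $\ell>0$ above the hyperplane and within distance $R$ of every point of $C$. Put
\[
A=C\cup\{p\},\qquad A^\eps=A\cup(C+\eps\mathbf e)\cup(C-\eps\mathbf e),
\]
so that $\dH(A,A^\eps)\le\eps$. For a Borel probability measure $\mu$ on $C$, put
\[
I_\eps(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{\max\{d(x,y),\eps\}}.
\]

\begin{lemma}\label{lem:dipole}
There is $b>0$, depending only on $\ell$ and $R$, such that
\[
|A^\eps|-|A|\ge b\,\frac{|A|-|C|}{I_\eps(\mu)}\qquad(0<\eps\le1).
\]
\end{lemma}

\begin{proof}
Suppose first that $C$ is finite, and work in $\R^{A^\eps}$. The vector
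\[
\nu=\frac1{2\eps}\sum_{x\in C}\mu_x(\delta_{x+\eps\mathbf e}-\delta_{x-\eps\mathbf e})
\]
has sum zero, and by symmetry it is orthogonal to $\delta_x$ for all $x\in C$. The quantity
\[
\frac{e^{-d(x+\eps\mathbf e,p)}-e^{-d(x-\eps\mathbf e,p)}}{2\eps}
\]
extends to a positive continuous function of $(d(x,p),\eps)\in[\ell,R]\times[0,1]$. Hence $\ip\nu{\delta_p}^2\ge b$ for some $b=b(\ell,R)>0$. Next, for $r\ge0$,
\[
\frac{e^{-r}-e^{-\sqrt{r^2+4\eps^2}}}{2\eps^2}\le\frac{2}{\sqrt{r^2+4\eps^2}+r}\le\frac1{\max\{r,\eps\}}.
\]
Setting $r=d(x,y)$ and summing against $\mu_x\mu_y$ gives $\|\nu\|^2\le I_\eps(\mu)$.

Apply \eqref{eq:variational} to $w_A+\lambda\nu$ and optimize over $\lambda$ to get
\[
|A^\eps|-|A|\ge\frac{\ip\nu{w_A}^2}{\|\nu\|^2}\ge\frac{b\,w_A(p)^2}{I_\eps(\mu)}.
\]
The vector $w_A-w_A(p)\delta_p$ is supported on $C$. Applying \eqref{eq:variational} to it, on both $A$ and $C$, gives $|A|-w_A(p)^2\le|C|$. This proves the finite case.

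In general, choose finite sets $C_k\subseteq C$ with $\dH(C_k,C)\to0$, $|C_k|\to|C|$ and $|C_k\cup\{p\}|\to|A|$. Let $\mu_k$ be the image of $\mu$ under a Borel nearest-point map $C\to C_k$. The integrand defining $I_\eps$ is continuous, so $I_\eps(\mu_k)\to I_\eps(\mu)$. The result follows from the finite case and monotonicity.
\end{proof}

\begin{theorem}\label{thm:optimal}
There is $c>0$ such that, for every $n\ge2$, the best constants in parts (2) and (3) of Theorem~\ref{thm:stable} are at least $cn$ and $cn^2$ respectively. For part (2) this is already true in the plane.
\end{theorem}

\begin{proof}
The best constants are positive and nondecreasing in $n$, so it suffices to treat $n=3k+1$ with $k$ large. Below, $c_1$ and $c_2$ are positive absolute constants. In the plane take
\[
C=\{(j/k,0):0\le j<k\},\qquad p=(0,2),\qquad\eps=k^{-2},
\]
and let $\mu$ be uniform on $C$. A unit interval has magnitude $3/2$, so $|C|\le3/2$, while $|A|\ge1+\tanh1>7/4$. Also $I_\eps(\mu)\le1/(k\eps)+k=2/(k\eps)$. Lemma~\ref{lem:dipole} gives
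\begin{equation}\label{eq:gain}
|A^\eps|-|A|\ge c_1n\eps.
\end{equation}
The set $A^\eps$ has $n$ points and lies in $[-2,2]^2$. Writing $K$ for the magnitude of that square, we get $\Lambda(A^\eps)-\Lambda(A)\ge c_1n\eps/K$. This settles part (2).

For part (3), note that $\ip{w_{A^\eps}}{w_A}=|A|$. So by Corollary~\ref{cor:potential},
\[
|A^\eps|-|A|=\sum_{y\in A^\eps}w_{A^\eps}(y)\bigl(1-h_A(y)\bigr)\le\sqrt{2K}\,\eps\,\|w_{A^\eps}\|_1.
\]
With \eqref{eq:gain} this gives $\|w_{A^\eps}\|_1\ge2c_2n$. Perturbing $A^\eps$ slightly inside $\R^n$, we obtain an affinely independent $n$-point set $X$ of diameter at most $6$, with $|X|\le2K$ and $\|w_X\|_1\ge c_2n$.

Affine independence means that the Gram matrix determined by the distances is positive definite, which is an open condition. So for small $s>0$ the distances
\[
d_s(x,y)=d(x,y)+s\operatorname{sgn}\bigl(w_X(x)w_X(y)\bigr)\qquad(x\ne y)
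\]
are those of a Euclidean set $X_s$, and $\dGH(X,X_s)\le s/2$. Differentiating $\mathbf 1^\top Z_{X_s}^{-1}\mathbf 1$ and using \eqref{eq:weight}, we find
\[
\frac{d}{ds}\Big|_{s=0}|X_s|=\sum_{x\ne y}|w_X(x)w_X(y)|\,e^{-d(x,y)}\ge e^{-6}(c_2^2n^2-2Kn).
\]
As $|X|\le2K$, the derivative of $\Lambda(X_s)$ is also at least a constant multiple of $n^2$ for large $n$.
\end{proof}

\begin{remark}
The H\"older exponent following Theorem~\ref{thm:compact} is optimal too. Let $C\subseteq[0,1]\times\{0\}$ be a self-similar Cantor set of dimension $\alpha\in(0,1)$ containing the origin, and let $p=(0,2)$. The natural measure on $C$ gives mass $O(r^\alpha)$ to balls of radius $r$, so $I_\eps(\mu)=O(\eps^{\alpha-1})$. Hence $|A^\eps|-|A|$ is at least a constant multiple of $\eps^{1-\alpha}$.
\end{remark}

If $I_\eps(\mu)$ stays bounded as $\eps\to0$, the same construction produces a discontinuity.

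\begin{definition}
A compact set $C\subseteq\R^N$ is \emph{thin} if $\iint d(x,y)^{-1}\,d\mu(x)\,d\mu(y)=\infty$ for every Borel probability measure $\mu$ on $C$.
\end{definition}

Compact sets of finite one-dimensional Hausdorff measure are thin, and those of Hausdorff dimension greater than $1$ are not \cite[Chapter 8]{Mattila}. Thinness is unaffected by adding finitely many points or by enlarging the ambient space. The next theorem therefore identifies exactly the sets for which continuity survives these two operations. Particular discontinuities were known before, at spheres in Euclidean space (see \cite[\S2]{MeckesIV}) and at convex sets in $\ell_1^3$ \cite{Pendyala}. Part (1) is an application of classical potential theory and does not use Theorem~\ref{thm:union}.

\begin{theorem}\label{thm:capacity}
Let $C\subseteq\R^N$ be compact.
\begin{enumerate}
\item If $C$ is thin, then magnitude on compact subsets of $\R^N$ is Hausdorff continuous at $C$.
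\item If $C$ is not thin, there is $p\in\R^{N+1}$ such that magnitude on compact subsets of $\R^{N+1}$ is discontinuous at $C\cup\{p\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Magnitude is lower semicontinuous \cite[Theorem 2.6]{MeckesPD}, so we only need upper semicontinuity. After enlarging $N$ we may assume $N=2k-1$ with $k\ge2$. We use three published facts.
\begin{itemize}
\item For a suitably normalized Hilbert norm on the Sobolev space $H^k(\R^N)$, every compact $Y$ satisfies $|Y|=\inf\{\|f\|_{H^k}^2:f=1\text{ on }Y\}$ \cite[\S\S4--5]{MeckesCap}. The elements of this space are continuous.
\item Hedberg's theorem \cite[Theorem 9.1.3]{AH}: a function $g\in H^k(\R^N)$ lies in the closure of $C_c^\infty(\R^N\setminus C)$ if, for each $0\le j\le k-1$, its derivatives of order $j$ vanish on $C$ outside a set of zero $(k-j,2)$-capacity.
\item For $0<2i<N$, a compact set of positive $(i,2)$-capacity carries a probability measure of finite energy for the kernel $d(x,y)^{2i-N}$ \cite[\S2.2]{AH}.
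\end{itemize}

Given $\eta>0$, choose $f$ equal to $1$ on $C$ with $\|f\|_{H^k}^2<|C|+\eta$, and choose $\psi\in C_c^\infty(\R^N)$ equal to $1$ near $C$. Then $g=f-\psi$ vanishes on $C$. For $1\le j\le k-1$, the kernel associated with the $(k-j,2)$-capacity is $d(x,y)^{1-2j}$. Since $C$ is thin, it has zero capacity for all these $j$, and the conditions on the derivatives of $g$ hold automatically.

So there is $g'\in C_c^\infty(\R^N\setminus C)$ with $\|\psi+g'\|_{H^k}^2<|C|+\eta$. The function $\psi+g'$ equals $1$ on a neighbourhood of $C$. Every compact subset of that neighbourhood therefore has magnitude less than $|C|+\eta$.

(2) Choose a finite set $F\subseteq C$ with $|F|>|C|-\frac12$. As $\ell\to\infty$, the magnitude of $F\cup\{\ell\mathbf e\}$ tends to $|F|+1$. So for some $p=\ell\mathbf e$, the set $A=C\cup\{p\}$ satisfies $|A|>|C|$. Since $C$ is not thin, it carries a probability measure $\mu$ with $\sup_\eps I_\eps(\mu)<\infty$. By Lemma~\ref{lem:dipole}, $|A^\eps|-|A|$ does not tend to zero.
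\end{proof}

\section{In $L_1$ the Lipschitz constant is finite but superexponential}
\label{sec:L1}

We finish with subsets of $L_1$, which include the subsets of every $\ell_1^N$.

\begin{theorem}\label{thm:L1}
If $X$ and $Y$ are subsets of $L_1$ with at most $n$ points each, then
\[
\bigl||X|-|Y|\bigr|\le 2n^{n+2}\,\dGH(X,Y).
\]
The best possible constant is $n^{(1+o(1))n}$, even if $\dGH$ is replaced by $\dH$.
\end{theorem}

For $S\subseteq X$, write $d_S(x,y)=|1_S(x)-1_S(y)|$. The metric of a finite set $X\subseteq L_1$ is given by
\begin{equation}\label{eq:cuts}
d=\int_0^1\!\!\int_\R d_{S(\omega,\tau)}\,d\tau\,d\omega,\qquad
S(\omega,\tau)=\{x\in X:x(\omega)>\tau\}.
\end{equation}
Thus $d=\sum_Sc_Sd_S$ with $c_S\ge0$, where $S$ runs over the proper nonempty subsets of $X$. Conversely, every metric of this form embeds in $L_1$.

The next lemma combines two known devices. One is the representation of $e^{-d}$ by a random partition, familiar from random binning \cite{RR}. The other is the determinantal formula for a weighted least squares solution, which goes back to Jacobi (see \cite{BT}).

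\begin{lemma}\label{lem:L1weights}
If $X\subseteq L_1$ has $n$ points, then $|w_X(x)|\le n^{n/2}$ for every $x\in X$.
\end{lemma}

\begin{proof}
Select each set $S$ independently with probability $1-e^{-c_S}$. Partition $X$ by placing two points in the same block if no selected set separates them. Then $x$ and $y$ share a block with probability $e^{-d(x,y)}$.

Let $p_C$ be the probability that a nonempty set $C\subseteq X$ is a block, and let $D$ be the diagonal matrix with entries $p_C$. Let $J$ be the incidence matrix $J(C,x)=1_C(x)$. Then $J^\top DJ=Z_X$. Since every point lies in exactly one block, we also have $J^\top D\mathbf 1=\mathbf 1$.

Let $J^x$ be obtained from $J$ by replacing column $x$ with a column of ones. Cramer's rule and the Cauchy--Binet formula give
\[
w_X(x)=\frac{\det(J^\top DJ^x)}{\det(J^\top DJ)}
=\frac{\sum_Ip_I\det J_I\,\det J^x_I}{\sum_Ip_I(\det J_I)^2},
\]
where $I$ runs over the sets of $n$ rows and $p_I=\prod_{C\in I}p_C$. Each $\det J_I$ is an integer, so $|\det J_I|\le(\det J_I)^2$. Hadamard's inequality gives $|\det J_I^x|\le n^{n/2}$, and the bound follows.
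\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
The upper bound follows from Lemmas~\ref{lem:compare} and~\ref{lem:L1weights}.

For the lower bound, put $k=n-2$. Alon and V\~u \cite{AV} proved that there is an invertible $k\times k$ matrix $Q$ with entries in $\{0,1\}$ such that some entry $(Q^{-1})_{ij}$ has absolute value $k^{(1/2+o(1))k}$. Put $\theta=\frac12(Q^{-1})_{ij}$, and let $R_l\subseteq\{1,\dots,k\}$ be the support of row $l$ of $Q$. Define subsets of the $n$-point set $X=\{1,\dots,k,p,q\}$ by
\[
S_0=\{p\},\qquad S_j=R_j,\qquad S_l=R_l\cup\{p\}\quad(1\le l\le k,\ l\ne j).
\]
For $\nu\in\R^X$ write $\nu(S)=\sum_{x\in S}\nu_x$. The $n$ equations
\[
\nu(X)=1,\qquad\nu(S_l)=\tfrac12\quad(0\le l\le k)
\]
force $\nu_p=\frac12$, and they force $(\nu_1,\dots,\nu_k)$ to be half of column $j$ of $Q^{-1}$. So they have a unique solution $\nu^*$, and $\nu^*_i=\theta$. In particular, $1_X,1_{S_0},\dots,1_{S_k}$ form a basis of $\R^X$.

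For $s\ge0$, let $X_s\subseteq\ell_1^n$ be the image of the injective map
\[
x\mapsto\bigl(1_{S_0}(x),\dots,1_{S_k}(x),\,s1_{\{i\}}(x)\bigr),
\]
and let $d_s$ be its metric. On the hyperplane $\nu(X)=1$ we have
\[
\sum_{x,y}\nu_x\nu_yd_s(x,y)=2\sum_{l=0}^k\nu(S_l)\bigl(1-\nu(S_l)\bigr)+2s\nu_i(1-\nu_i).
\]
This is a strictly concave quadratic function; denote its maximum by $E(s)$. At $s=0$ the maximizer is $\nu^*$, so $E'(0)=2\theta(1-\theta)$.

By the Cauchy--Schwarz inequality, $1/|tX_s|$ is the minimum of $\nu^\top Z_{tX_s}\nu$ on the same hyperplane. Therefore
\[
\frac1t\Bigl(1-\frac1{|tX_s|}\Bigr)=\max_{\nu(X)=1}\sum_{x,y}\nu_x\nu_y\frac{1-e^{-td_s(x,y)}}t.
\]
By strict concavity the right-hand side tends to $E(s)$ as $t\to0$. Thus $|tX_s|=1+tE(s)+o(t)$. Since $\dGH(tX_0,tX_s)\le\dH(tX_0,tX_s)\le ts$, letting $t\to0$ and then $s\to0$ shows that any Lipschitz constant is at least $2|\theta(1-\theta)|=n^{(1+o(1))n}$.
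\end{proof}

\begin{remark}
These examples have magnitude close to $1$, so the lower bound also applies to $\Lambda$. The proof of Theorem~\ref{thm:stable}(2) then shows that Theorem~\ref{thm:union} is false in $L_1$.
\end{remark}

Finally, we strengthen the continuity theorem conjectured in \cite{KRY} and proved in \cite{Pendyala} to a Lipschitz estimate which is uniform in the finite set and in the norm. The splitting of \eqref{eq:cuts} used below is also the basis of Pendyala's argument. The uniformity comes from Theorem~\ref{thm:L1}.

\begin{corollary}
For all $n$ and $N$ there is a constant $L(n,N)$ with the following property. If $X\subseteq L_1$ has at most $n$ points, $Y$ is a compact subset of an $N$-dimensional subspace $U$ of $L_1$, and $\dGH(X,Y)<1$, then
\[
\bigl||X|-|Y|\bigr|\le L(n,N)\,\dGH(X,Y).
\]
\end{corollary}

\begin{proof}
Let $\dGH(X,Y)<\eps<1$. Take a correspondence of distortion less than $2\eps$ and choose a partner for each point of $X$. This gives a set $F\subseteq Y$ of at most $n$ points with $\dGH(X,F)\le\eps$ and $\dH(F,Y)\le2\eps$. By Theorem~\ref{thm:L1} and monotonicity, it suffices to show that $|Y'|-|F|\le L'(n,N)\eps$ for every finite $Y'$ with $F\subseteq Y'\subseteq Y$.

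Choose an Auerbach basis $u_1,\dots,u_N$ of $U$, so that the basis vectors and the coordinate functionals have norm $1$. Fix representatives and put $\Phi=\sum_i|u_i|$. Then $\int\Phi=N$, and $|u(\omega)|\le\|u\|_{L_1}\Phi(\omega)$ for all $u\in U$. The set
\[
\Omega=\{(\omega,\tau):|\tau-x(\omega)|\le2\eps\Phi(\omega)\text{ for some }x\in F\}
\]
has measure $\eta\le4nN\eps$. On $Y'$ write $d=d_0+d_1$, where $d_1$ is the part of the integral \eqref{eq:cuts} over $\Omega$.

Each point of $Y'$ is at $d_0$-distance zero from a point of $F$. So the metric quotient $F_0$ of $(Y',d_0)$ has at most $n$ points, embeds in $L_1$, and satisfies $\dGH(F,F_0)\le\eta/2$. Also $d_1=\sum_Sc_Sd_S$ with $\sum_Sc_S\le\eta$. Hence $Y'$ embeds isometrically in the $\ell_1$-product of $F_0$ with two-point spaces of diameters $c_S$. Magnitude is multiplicative on such products \cite[\S2.3]{Leinster}, so Theorem~\ref{thm:L1} gives
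\[
|Y'|\le|F_0|\prod_S\bigl(1+\tanh(c_S/2)\bigr)\le e^{\eta/2}\bigl(|F|+n^{n+2}\eta\bigr).
\]
Since $|F|\le n^{n/2+1}$ by Lemma~\ref{lem:L1weights}, the required bound follows.
\end{proof}

\end{document}
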